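\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Th}{\par\medskip\refstepcounter{num}{\bf Theorem \thenum\ }}
\newcommand{\Lemma}{\par\medskip\refstepcounter{num}{\bf Lemma \thenum\ }}
\newcommand{\Cor}{\par\medskip\refstepcounter{num}{\bf Corollary \thenum\ }}
\newcommand{\Note}{\par\medskip\refstepcounter{num}{\it Note \thenum\ }}
\newcommand{\Sec}[1]{\par\bigskip\refstepcounter{section}{\bf \arabic{section}. #1.}}
\newcommand{\Proof}[1]{\par\medskip{\bf #1.}}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}

\title{On the pattern $x$, $x+y$, $xy$ in three subsets of $\Z/p\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

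{\it\small
How large can sets $A_1,A_2,A_3\subseteq\Z/p\Z$ be if there are no $x,y$ with
$x+y\in A_1$, $xy\in A_2$, $x\in A_3$?
Shkredov proved that $|A_1||A_2||A_3|<40p^{5/2}$.
We gain a power of $p$ whenever $|A_3|\le p^{3/4-\eps}$. For example, the exponent $5/2$ becomes
$22/9$ if $|A_3|\le p^{2/3}$. For $|A_3|\ge p^{3/4}$ we improve only the constant.
We also show that the exponent $2$, which square root cancellation would give, is false:
for every large $p$ there are such sets with $|A_1||A_2||A_3|\ge p^{2+c}$.
}

\Sec{Introduction}
By Schur's theorem \cite{Schur}, every finite coloring of $\N$ contains $x$, $y$, $x+y$ of one color.
Patterns which involve both addition and multiplication are harder to find.
In the field $\Z_p=\Z/p\Z$, where $p$ is a prime, the pattern $x$, $x+y$, $xy$ occurs in every large set,
and it even occurs across three different sets. Consider the system
\begin{equation}\label{f:system}
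    x+y\in A_1\,,\qquad xy\in A_2\,,\qquad x\in A_3\,.
\end{equation}
We call a triple $A_1,A_2,A_3\subseteq\Z_p$ {\it free} if (\ref{f:system}) has no solution.
The following is the main theorem of \cite{Shkredov}.

\Th\label{t:old}{\it
If $|A_1||A_2||A_3|\ge40p^{5/2}$, then system (\ref{f:system}) has a solution.
}
\medskip

Later Green and Sanders \cite{GS} found monochromatic quadruples $x$, $y$, $x+y$, $xy$ in $\Z_p$, and
Moreira \cite{Moreira} found monochromatic triples $x$, $x+y$, $xy$ in $\N$.
The density problem without the condition $x\in A_3$ was treated in all finite fields in
\cite{Cilleruelo,Hanson,BM}.
Kousek \cite[Theorem 1.18]{Kousek} extended Theorem \ref{t:old} to every finite field $\F_q$, with the bound $8q^{5/2}$.
As far as we know, this is the best result to date for arbitrary sets, and
the exponent $5/2$ has not been lowered in any range of the cardinalities.

Our main result is the following. Here and below $\Z_p^*=\Z_p\setminus\{0\}$, logarithms are natural,
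and the constants in $\ll$ and $\gg$ are absolute.

\Th\label{t:main}{\it
There is an absolute constant $C$ such that for every prime $p$ and all $A_1,A_2,A_3\subseteq\Z_p$ with
\begin{equation}\label{f:main}
    |A_1||A_2||A_3|>\min\Big\{\,p^{5/2}+4p^2\,,\ \ C\big(p^{7/3}|A_3|^{1/6}+p^2|A_3|^{2/3}\big)\Big\}
\end{equation}
system (\ref{f:system}) has a solution $x,y\in\Z_p^*$.
}
\medskip

Thus if $0<\eps\le1/12$ and $|A_3|\le p^{3/4-\eps}$, then it is enough to have
$|A_1||A_2||A_3|>2Cp^{5/2-2\eps/3}$. In particular,
$$
    |A_1||A_2||A_3|>2Cp^{22/9}\quad\mbox{is enough when}\quad|A_3|\le p^{2/3}\,.
$$
For $|A_3|\ge p^{3/4}$, and so for three sets of equal size, we do not improve the exponent.
There the constants $40$ and $8$ are replaced by $1+o(1)$.
The theorem comes from an asymptotic formula for the number of solutions (Theorem \ref{t:count}),
which gives still better exponents when $A_3$ is smaller.
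The gain uses that the field is prime: over $\F_{p^2}$ the exponent $5/2$ is sharp (Note \ref{n:q}).

Bourgain \cite{Bourgain} introduced the expander $a\circ b=a^2+ab$, and it was deduced in \cite{Shkredov} that
$A\circ B$ omits $O(p^{5/2}/(|A||B|))$ residues. Theorem \ref{t:main} gives the following.

\Cor\label{c:Bourgain}{\it
For any nonempty $A,B\subseteq\Z_p$ one has
$$
    |A\circ B|\ge p-\frac{C}{|B|}\left(\frac{p^{7/3}}{|A|^{5/6}}+\frac{p^2}{|A|^{1/3}}\right).
$$
}

For instance, if $|A|\ge p^{2/3}$, then $A\circ B$ contains almost all residues as soon as $|B|/p^{7/9}\to\infty$.
The earlier bound needs $|B|/p^{5/6}\to\infty$ for such $A$.

Theorem \ref{t:old} says nothing if $|A_3|<40p^{1/2}$. In fact much smaller sets suffice.

\Th\label{t:small}{\it
Let $p$ be a sufficiently large prime, $A_1,A_2\subseteq\Z_p$, $A_3\subseteq\Z_p^*$ and $n=|A_3|\ge(\log p)^{20}$.
Put $\delta=2^{-4-4\log p/\log n}$. If $|A_1||A_2|>p^2n^{-\delta}$, then system (\ref{f:system}) has a solution.
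}
\medskip

What is the right exponent in Theorem \ref{t:old}? It is at least $2$: take $A_3=\{1\}$, any $A_1$ of size about $p/2$,
and let $A_2$ be the complement of $A_1-1$. Square root cancellation in the number of solutions would show that
$|A_1||A_2||A_3|\ge p^{2+\eps}$ is enough, and this is the natural guess. We disprove it.

\Th\label{t:lower}{\it
There are absolute constants $c_*,C_*>0$ such that for every prime $p$ and every integer $n$ with $2\le n\le p^{c_*}$
there is a free triple with
$$
    |A_1|\ge\frac{p}{16}\exp\left(-C_*\frac{\log^2n}{\log p}\right),\qquad|A_2|\ge\frac p2\,,\qquad|A_3|=n\,.
$$
}

\Cor\label{c:lower}{\it
There is an absolute constant $c>0$ with the following properties.

{\rm(i)} For every large prime $p$ there is a free triple with $|A_3|\le p^{2/3}$ and $|A_1||A_2||A_3|\ge p^{2+c}$.

{\rm(ii)} Let $0<\beta\le1/32$, and let $p$ be large in terms of $\beta$. The maximum of $|A_3|$ over all free triples with
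$|A_1|,|A_2|\ge\beta p$ lies between $\exp(c\sqrt{\log p})$ and $\exp(4\log p/\log\log p)$.
}
\medskip

So for $|A_3|\le p^{2/3}$ the true exponent is greater than $2$ and at most $22/9$.
In the situation of (ii), Theorem \ref{t:old} gives the upper bound $40\beta^{-2}p^{1/2}$.

We say a few words about the proofs and their sources.
As in \cite{BM,Kousek}, we regard $A_3$ as a set of affine maps; it lies on a parabola in the affine group.
Incidences were related to energies in this group by Rudnev and Shkredov \cite{RS}, and the passage from an
$\ell^2$ bound to a spectral bound is the one used by Bourgain and Gamburd \cite{BG}.
Our main observation is that the left translates of the parabola become straight lines after a change of variables.
This lets us iterate the Szemer\'edi--Trotter theorem for $\Z_p$, recently proved by Lewko \cite{Lewko} and by Miao and Xie \cite{MX}.
The resulting recursion is a noncommutative version of the one known for additive energies of subsets of a circle or a parabola
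\cite{BB,Lewko}.
Theorem \ref{t:small} is obtained by iterating the energy bound of \cite{PRRW}. This scheme is not new;
see \cite{Paucity}, where it is applied to Cartesian products of lines.
Theorem \ref{t:lower} uses the number fields and the boxes of integers and of units with which
Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved the sum--product conjecture.
We make F{\o}lner sets in the affine group out of these boxes. Other F{\o}lner sets were used to produce
almost invariant sets in \cite{Murphy,MTX}.

\Sec{The proof of the main result}
Let $G$ be the group of maps $t\mapsto at+b$, where $a\in\Z_p^*$, $b\in\Z_p$. We identify such a map with the point $(a,b)$
of the plane, so that $(a,b)(a',b')=(aa',ab'+b)$. For real functions on $G$ put
$$
    (f_1*f_2)(h)=\sum_gf_1(g)f_2(g^{-1}h)\,,\qquad\check f(g)=f(g^{-1})\,.
$$
The norms $\|f\|_1$, $\|f\|_2$ are taken with respect to counting measure.
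The group $G$ acts on the functions $\varphi$ on $\Z_p$ with $\sum_t\varphi(t)=0$ by
$\pi(g)\varphi(t)=\varphi(g^{-1}t)$. Put $\pi(f)=\sum_gf(g)\pi(g)$.
Then $\pi(f_1*f_2)=\pi(f_1)\pi(f_2)$ and $\pi(\check f)=\pi(f)^*$.
The trace of $\pi(g)$ is the number of fixed points of $g$ minus one. Hence the operator norm of $\pi(f)$ satisfies
the well--known inequality
\begin{equation}\label{f:HS}
    \|\pi(f)\|^2\le{\rm tr}\,\pi(f)^*\pi(f)=p\|f\|_2^2-\sum_a\Big(\sum_bf(a,b)\Big)^2\le p\|f\|_2^2\,.
\end{equation}

For $x\in\Z_p^*$ let $g_x=(x,-x^2)$, that is, $g_x(t)=x(t-x)$. Then
\begin{equation}\label{f:gx}
    g_x(x+y)=xy\,.
\end{equation}
Given a set $A_3\subseteq\Z_p^*$ of size $n\ge1$, let $\mu$ be the uniform probability measure on $\{g_x:x\in A_3\}$,
and put $\la=\|\pi(\mu)\|$. All our upper bounds follow from the next statement.

\Th\label{t:count}{\it
Let $A_1,A_2\subseteq\Z_p$, $A_3\subseteq\Z_p^*$ and $n=|A_3|\ge1$. The number $\sigma$ of solutions of (\ref{f:system}) satisfies
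\begin{equation}\label{f:count}
    \left|\sigma-\frac{|A_1||A_2||A_3|}{p}\right|\le\la n\,(|A_1||A_2|)^{1/2}\,,
\end{equation}
and the following bounds hold.

{\rm(a)} $\la^2\le(\sqrt p+2)/n$.

{\rm(b)} $\la^{2k}\ll p\,n^{-3+2^{2-k}}+n^{-1}$ for every integer $k\ge1$.

{\rm(c)} $\la^2\le n^{-\delta}$, where $\delta=2^{-4-4\log p/\log n}$, if $p$ is large and $n\ge(\log p)^{20}$.
}

\Note By (\ref{f:count}), a solution exists whenever $|A_1||A_2|>\la^2p^2$.
The case $k=2$ of (b) is Theorem \ref{t:old} up to the constant, and $k=3$ will give Theorem \ref{t:main}.
The case $k=4$ shows that a free triple with $|A_3|\le p^{1/2}$ has $|A_1||A_2||A_3|\ll p^{77/32}$.
With $k$ large, (b) saves a power of $p$ for all $n\ge p^{1/3+\eps}$.

\Proof{Proof of (\ref{f:count}) and of part (a)}
By (\ref{f:gx}) we have $\sigma=\sum_{x\in A_3}|g_x(A_1)\cap A_2|$.
Let $\varphi_i=1_{A_i}-|A_i|/p$. Then $\|\varphi_i\|_2^2\le|A_i|$ and
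$$
    \sigma-\frac{n|A_1||A_2|}{p}=n\,\langle\pi(\mu)\varphi_1,\varphi_2\rangle\,,
$$
which gives (\ref{f:count}). Next,
$$
    g_{x'}^{-1}g_x=\big(a,\,x'(1-a^2)\big)\,,\qquad a=x/x'\,.
$$
If $x\ne\pm x'$, this element determines $x'$ and $x$. Therefore $\check\mu*\mu=f'+f''$, where $f'$ comes from the pairs
$x=\pm x'$ and has $\|f'\|_1\le2/n$, while $f''$ equals $n^{-2}$ on at most $n^2$ points and vanishes elsewhere.
By (\ref{f:HS}),
$$
    \la^2=\|\pi(\check\mu*\mu)\|\le\|f'\|_1+\sqrt p\,\|f''\|_2\le(2+\sqrt p)/n\,.
$$
This proves (a).
\medskip

For part (b) we need Lewko's theorem \cite[Theorem 1]{Lewko}.

\Th\label{t:ST}{\it
The number of incidences between $m$ points and $l$ lines in $\Z_p^2$ is at most
$3(ml)^{2/3}+m+l+ml/p$.
}

\Lemma\label{l:step}{\it
Let $f\ge0$ be a function on $G$ with $\|f\|_1=1$, put $E=\|f\|_2^2$, and let $\nu$ be $\mu$ or $\check\mu$. Then
$$
    \|f*\nu\|_2^2\ll\frac{E^{1/2}}{n^{3/2}}+\frac En+\frac1{pn}\,.
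$$
}

\Proof{Proof}
We first show that for any $B,B'\subseteq G$
\begin{equation}\label{f:edges}
    \sum_{h\in B'}(1_B*\nu)(h)\le\frac2n\left(3(|B||B'|)^{2/3}+|B|+|B'|+\frac{|B||B'|}p\right).
\end{equation}
Let $\nu=\mu$. The left side is $1/n$ times the number of pairs $g\in B$, $h\in B'$ such that $h=gg_x$ for some $x\in A_3$.
If $g=(a,b)$ and $h=(s,t)$, then $s=ax$ and $t=b-ax^2$. Hence
$$
    t=b-s^2/a\,,
$$
that is, the point $(s^2,t)$ lies on the line with slope $-1/a$ and intercept $b$.
Different $g$ give different lines, and at most two elements $h$ give the same point.
So (\ref{f:edges}) follows from Theorem \ref{t:ST}. Replacing $\mu$ by $\check\mu$ only exchanges $B$ and $B'$.

Put $F=f*\nu$. We estimate the size of the set $\{F>\tau\}$ for $\tau\ge16/(pn)$.
Write $f=f_1+f_2+f_3$, where $f_1$ is the restriction of $f$ to $\{f\le\tau/2\}$, the function $f_2$ is its restriction to
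$\{\tau/2<f\le n\tau/32\}$, and $f_3$ is the rest. Then $f_1*\nu\le\tau/2$ everywhere, and $f_3*\nu$ is supported on at most
$n\,|\{f>n\tau/32\}|$ points. Put $B'=\{f_2*\nu>\tau/2\}$ and $m=|B'|$. Thus
$$
    |\{F>\tau\}|\le m+n\,|\{f>n\tau/32\}|\,.
$$
Let $B_u=\{f_2>u\}$, so that $f_2=\int_0^{n\tau/32}1_{B_u}\,du$. Since $|B_u|\le\min\{1/u,E/u^2\}$, we have
$$
    \int_0^\infty|B_u|^{2/3}\,du\le\int_0^Eu^{-2/3}\,du+E^{2/3}\int_E^\infty u^{-4/3}\,du=6E^{1/3}\,.
$$
Apply (\ref{f:edges}) to $B_u$ and $B'$ and integrate over $0<u<n\tau/32$. We get
$$
    \frac{\tau m}2\le\frac2n\left(18E^{1/3}m^{2/3}+\|f_2\|_1+\frac{n\tau m}{32}+\frac mp\right).
$$
The last two terms contribute at most $\tau m/16+\tau m/8$ to the right side and can be absorbed in the left side.
Hence $m\ll E/(n\tau)^3+\|f_2\|_1/(n\tau)$, and
\begin{equation}\label{f:levels}
    \tau\,|\{F>\tau\}|\ll\frac E{n^3\tau^2}+\frac1n\sum_{g:\,f(g)>\tau/2}f(g)+n\tau\,|\{f>n\tau/32\}|\,.
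\end{equation}
The integrals over $\tau>0$ of the last two terms of (\ref{f:levels}) are $2E/n$ and $512E/n$.
Also $\tau|\{F>\tau\}|\le\|F\|_1=1$ for all $\tau$. So for any $\tau_0\ge16/(pn)$
$$
    \|F\|_2^2=2\int_0^\infty\tau\,|\{F>\tau\}|\,d\tau\ll\tau_0+\frac E{n^3\tau_0}+\frac En\,.
$$
The choice $\tau_0=E^{1/2}n^{-3/2}+16/(pn)$ proves the lemma.

\Proof{Proof of part (b)}
Let $\mu_k=\mu*\check\mu*\mu*\cdots$ be the alternating convolution with $k$ factors, and put $E_k=\|\mu_k\|_2^2$.
The singular values of $\pi(\mu_k)$ are the $k$-th powers of those of $\pi(\mu)$. By (\ref{f:HS}),
\begin{equation}\label{f:moment}
    \la^{2k}\le pE_k\,.
\end{equation}
Convolution with a probability measure does not increase the $\ell^2$ norm. So $E_k\le E_1=1/n$, and therefore
$E_k/n\le n^{-3/2}E_k^{1/2}$. Put $v=1/(pn)$. Lemma \ref{l:step} gives
$$
    E_{k+1}\le C_0\big(n^{-3/2}E_k^{1/2}+v\big)
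$$
with an absolute constant $C_0\ge1$. Put $u_k=n^{-3+2^{2-k}}$. We claim that
\begin{equation}\label{f:Ek}
    E_k\le9C_0^2\,(u_k+v)\,.
\end{equation}
This is true for $k=1$, as $u_1=1/n$. We have $n^{-3/2}u_k^{1/2}=u_{k+1}$ and
$n^{-3/2}v^{1/2}\le n^{-3}+v\le u_{k+1}+v$. Hence (\ref{f:Ek}) implies
$$
    E_{k+1}\le C_0\big(3C_0(2u_{k+1}+v)+v\big)\le9C_0^2\,(u_{k+1}+v)\,,
$$
and the claim follows by induction. Now (b) follows from (\ref{f:moment}) and (\ref{f:Ek}).
\medskip

For part (c) we use a bound of Petridis, Roche-Newton, Rudnev and Warren \cite[Theorem 2.1]{PRRW}, in the following special case.

\Th\label{t:PRRW}{\it
Let $p$ be an odd prime and $B\subseteq G$. Suppose that every line in the plane contains at most $M$ points of $B$, and that
$M|B|\le p^2$. Then
$$
    \|\check1_B*1_B\|_2^2\ll M^{1/2}|B|^{5/2}+M|B|^2\,.
$$
}

\Proof{Proof of part (c)}
Put $\nu_0=\check\mu*\mu$ and $\nu_{j+1}=\nu_j*\nu_j$. Each $\nu=\nu_j$ satisfies $\check\nu=\nu$ and has the form $f*\mu$,
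where $f$ is a probability measure. A line meets the parabola in at most two points, and left translations of $G$ take lines to lines.
Hence $\nu(\ell)\le2/n$ for every line $\ell$.

Let $N(f)=\|\check f*f\|_2^{1/2}$. Up to a constant factor this is the Schatten $4$-norm of the operator of convolution with $f$ on
$\ell^2(G)$, so $N$ is a norm. It is monotone on nonnegative functions. Put $\eta=2/(p\sqrt n)$.
Split $\nu$ into its restriction $\nu'$ to $\{\nu\le\eta\}$ and its restrictions to the $O(\log p)$ sets
$B=\{\tau<\nu\le2\tau\}$, where $\tau=\eta,2\eta,4\eta,\dots$ and $\tau<1$. First,
$$
    N(\nu')^4\le\|\nu'\|_1^2\|\nu'\|_2^2\le\eta\,.
$$
Each set $B$ has $|B|\le1/\tau$ and at most $M=2/(n\tau)$ points on a line. Also $M|B|\le2/(n\eta^2)\le p^2$.
By Theorem \ref{t:PRRW},
$$
    N(\nu1_B)^4\ll\tau^2|B|\Big((\tau M)^{1/2}(\tau|B|)^{3/2}+(\tau M)(\tau|B|)\Big)\ll n^{-1/2}\|\nu\|_2^2\,.
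$$
The triangle inequality for $N$ now gives
$$
    \|\nu_{j+1}\|_2^2=N(\nu_j)^4\ll(\log p)^4n^{-1/2}\|\nu_j\|_2^2+\eta\,.
$$
As $p$ is large and $n\ge(\log p)^{20}$, it follows that $\|\nu_{j+1}\|_2^2\le n^{-1/4}\|\nu_j\|_2^2+O(\eta)$.
Since $\|\nu_0\|_2^2\le1/n$, we obtain $\|\nu_j\|_2^2\le n^{-1-j/4}+O(\eta)$ for all $j$.
Take $j=\lceil4\log p/\log n\rceil$. The norm of $\pi(\nu_j)$ is $\la^{2^{j+1}}$, so by (\ref{f:HS})
$$
    \la^{2^{j+2}}\le p\|\nu_j\|_2^2\ll n^{-1/2}\,.
$$
For large $p$ the left side is therefore at most $n^{-1/4}$. Thus $\la^2\le n^{-2^{-j-3}}\le n^{-\delta}$.
Theorem \ref{t:count} is proved.

\Proof{Proof of Theorems \ref{t:main}, \ref{t:small} and Corollary \ref{c:Bourgain}}
Suppose that (\ref{f:system}) has no solution with $x,y\in\Z_p^*$. Remove $0$ from $A_2$ and from $A_3$.
This decreases $|A_1||A_2||A_3|$ by at most $2p^2$, and the new triple is free. Let $n$ be the new size of $A_3$.
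If $n=0$, the new product is zero. Otherwise, by (\ref{f:count}), it is at most $\la^2p^2n$.
Part (a), and part (b) with $k=3$, give
$$
    \la^2p^2n\le p^{5/2}+2p^2\,,\qquad\la^2p^2n\ll p^{7/3}n^{1/6}+p^2n^{2/3}\,.
$$
So (\ref{f:main}) fails if $C$ is large enough, and Theorem \ref{t:main} follows.
Theorem \ref{t:small} is immediate from (\ref{f:count}) and (c).

For the corollary take $A_3=A$, $A_1=-B$, and let $A_2$ be the complement of $-(A\circ B)$.
If $x=a$ and $x+y=-b$, then $xy=-(a\circ b)$. Hence this triple is free, and Theorem \ref{t:main} bounds $|A_2|$ as required.

\Note\label{n:q}
The proofs of (\ref{f:count}) and (a) work in any finite field. So $|A_1||A_2||A_3|>q^{5/2}+4q^2$ is enough in $\F_q$.
If $q=r^2$ is odd, this is sharp up to a constant factor. Indeed, fix $\theta\in\F_q\setminus\F_r$, let $A_3$ be the set of
nonzero squares of $\F_r$, put $A_1=\F_r+A_3\theta$, and let $A_2$ be the complement of $A_1$.
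Then $g_x(A_1)=A_1$ for all $x\in A_3$. The triple is free, and $|A_1||A_2||A_3|=(1/8+o(1))q^{5/2}$.

\Note\label{n:limit}
The term $1/(pn)$ in (\ref{f:Ek}) cannot be removed. If $A_3$ is a multiplicative subgroup, then every $\mu_k$ is supported on
a subgroup of $G$ of order $pn$. It is this term which limits our gain to $n<p^{3/4}$.

\Sec{The construction of free triples}
We need number fields of small discriminant which map onto $\Z_p$. Such fields were used in \cite[Section 7]{BSSZ}.
We recall the standard argument.

\Lemma\label{l:field}{\it
There is an absolute constant $D_0$ such that for every odd prime $p$ and every $d=2,4,8,\dots$ there is a totally real field $K$
of degree $d$ and discriminant $\Delta\le D_0^{d/2}$, whose ring of integers $\cO$ has a prime ideal $\mathfrak P$ with
$\cO/\mathfrak P=\Z_p$.
}

\Proof{Proof}
We use two classical theorems (see \cite{Koch}). Let $K_0$ be a real quadratic field, and let $\Gamma$ be the Galois group of
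its maximal pro-$2$ extension which is unramified at all places, including the infinite ones.
By a theorem of Shafarevich, in a minimal presentation of the pro-$2$ group $\Gamma$ the number of relations exceeds the number
of generators by at most $2$. By the Golod--Shafarevich inequality, a minimal presentation of a finite $2$-group with
$\rho\ge1$ generators has more than $\rho^2/4$ relations.

Fix two disjoint sets of eight primes congruent to $1$ modulo $4$. Let $D_1$, $D_2$ be their products and $D_0=D_1D_2$.
Some $D\in\{D_0,D_1,D_2\}$ is a square or zero modulo $p$. Then $K_0=\Q(\sqrt D)$ has discriminant $D$ and a prime
$\mathfrak p$ with residue field $\Z_p$. Adjoining the square roots of the prime factors of $D$ gives a totally real unramified
extension of $K_0$, so $\Gamma$ needs at least $7$ generators.
Let $\Gamma'$ be the quotient of $\Gamma$ by the closed normal subgroup generated by a Frobenius element at $\mathfrak p$.
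A minimal presentation of $\Gamma'$ has $\rho\ge6$ generators and at most $\rho+3\le\rho^2/4$ relations.
Hence $\Gamma'$ is infinite, and it has an open subgroup of index $d/2$. The fixed field $K$ of this subgroup is totally real and
unramified over $K_0$, so $\Delta=D^{d/2}$. The prime $\mathfrak p$ splits completely in $K$. This proves the lemma.
\medskip

For such a field put
$$
    B^+(R)=\{\alpha\in\cO:\ |\iota(\alpha)|\le R\ \mbox{ for all }\iota\}\,,
$$
$$
    B^\times(R)=\{u\in\cO^\times:\ \big|\log|\iota(u)|\big|\le R\ \mbox{ for all }\iota\}\,,
$$
where $\iota$ runs over the $d$ real embeddings of $K$. Clearly $B^\times(R)\subseteq B^+(e^R)$.
The following estimates are proved in \cite[Section 3]{BSSZ}; in the second one we have inserted the bound given there for the
regulator, which is at most $\Delta$.

\Lemma\label{l:boxes}{\it
Let $K$ be a totally real field of degree $d\ge2$ and discriminant $\Delta$, and let $R\ge1$. Then
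$$
    R^d\Delta^{-1/2}\le|B^+(R)|\le(2R+1)^d\,,
$$
$$
    R^{d-1}d^{-1/2}\Delta^{-1}\le|B^\times(R)|\le10(5R+1)^{d-1}\,.
$$
}

Hence there is an absolute constant $C_1\ge2$ such that for the fields of Lemma \ref{l:field} and all $R\ge1$
\begin{equation}\label{f:boxes}
    (R/C_1)^d\le|B^+(R)|\le(C_1R)^d\,,\qquad(R/C_1)^{d-1}\le|B^\times(R)|\le(C_1R)^{d-1}\,.
\end{equation}

\Proof{Proof of Theorem \ref{t:lower}}
Put
$$
    L=e^2C_1\,,\qquad C_2=4\big(2L+1+\log(2C_1)\big)\,,\qquad c_*=\frac1{3C_2}\,.
$$
The assumption $2\le p^{c_*}$ implies $p\ge5$. Let $d$ be the least power of two with $d\ge\max\{2,\log n\}$.
Then $d\le3\log n\le(\log p)/C_2$. Take $K$ and $\mathfrak P$ from Lemma \ref{l:field}, and put
$$
    J=\left\lfloor\frac{\log p}{C_2d}\right\rfloor\ge\frac{\log p}{2C_2d}\,,\qquad R=e^{2JL}\,.
$$
By the choice of $C_2$,
\begin{equation}\label{f:size}
    (2C_1JR)^{4d}\le e^{C_2Jd}\le p\,.
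\end{equation}
The norm of a nonzero element of $\mathfrak P$ is a nonzero multiple of $p$. The difference of two elements of $B^+(2JR)$ has norm
at most $(4JR)^d<p$ in absolute value. So reduction modulo $\mathfrak P$ is injective on $B^+(2JR)$, and we regard this set as a subset
of $\Z_p$. It contains $B^\times(2JL)$, and units reduce to elements of $\Z_p^*$.
By (\ref{f:boxes}), $|B^\times(L)|\ge e^{2(d-1)}\ge n$. Let $A_3$ be any $n$ elements of $B^\times(L)$.

For $J\le j\le2J$ define a subset of $G$ by
$$
    \Phi_j=\big\{\,t\mapsto u(t+b)\ :\ u\in B^\times(jL),\ b\in B^+(jR)\,\big\}\,.
$$
These sets increase with $j$, and $|\Phi_j|=|B^\times(jL)||B^+(jR)|$. By (\ref{f:boxes}) and (\ref{f:size}),
$|\Phi_j|\le\sqrt p$. Let $J\le j<2J$, $x\in A_3$, $u\in B^\times(jL)$ and $b\in B^+(jR)$. Then
$$
    g_x\big(u(t+b)\big)=xu\,\big(t+b-x/u\big)\,.
$$
Both $xu$ and $x/u$ belong to $B^\times((j+1)L)\subseteq B^+(R)$. Therefore
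\begin{equation}\label{f:Folner}
    g_x\Phi_j\subseteq\Phi_{j+1}\qquad\mbox{for all }x\in A_3\,.
\end{equation}
By (\ref{f:boxes}) again, $|\Phi_{2J}|\le(2C_1^2)^{2d}|\Phi_J|$. So we can fix $j$ with $J\le j<2J$ such that
$$
    \frac{|\Phi_{j+1}|}{|\Phi_j|}\le Q:=(2C_1^2)^{2d/J}\le\exp\left(C_*\frac{\log^2n}{\log p}\right),
$$
where $C_*=36C_2\log(2C_1^2)$.

Put $m=\lfloor p/(2|\Phi_{j+1}|)\rfloor$. Since $|\Phi_{j+1}|\le\sqrt p\le p/2$, we have $m\ge p/(4|\Phi_{j+1}|)$.
Choose $t_1,\dots,t_m\in\Z_p$ independently and uniformly at random, and let
$$
    A_1=\{\phi(t_i):\phi\in\Phi_j,\ i\le m\}\,,\qquad A_2=\Z_p\setminus\{\phi(t_i):\phi\in\Phi_{j+1},\ i\le m\}\,.
$$
Then $|A_2|\ge p/2$. If $x\in A_3$ and $x+y\in A_1$, then $xy=g_x(x+y)\notin A_2$ by (\ref{f:Folner}). Thus the triple is free.

It remains to estimate $|A_1|$. Two different affine maps agree in at most one point. Hence for all but at most
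$|\Phi_j|^2/2\le p/2$ elements $w\in\Z_p$, the points $\phi^{-1}(w)$, $\phi\in\Phi_j$, are distinct.
Put $\gamma=|\Phi_j|/p$, so that $1/(4Q)\le m\gamma\le1/2$. Each such $w$ belongs to $A_1$ with probability
$$
    1-(1-\gamma)^m\ge\frac{m\gamma}2\ge\frac1{8Q}\,.
$$
So the expectation of $|A_1|$ is at least $p/(16Q)$, and some choice of $t_1,\dots,t_m$ gives the required triple.

\Proof{Proof of Corollary \ref{c:lower}}
For (i) take $\alpha=\min\{c_*,1/(2C_*)\}$ and $n=\lfloor p^\alpha\rfloor$ in Theorem \ref{t:lower}. Then $n\le p^{2/3}$, and
$$
    |A_1||A_2||A_3|\ge\frac1{64}\,p^{2+\alpha-C_*\alpha^2}\ge p^{2+\alpha/3}
$$
for large $p$. For the lower bound in (ii) take the largest $n$ with $C_*\log^2n\le\log2\cdot\log p$. Then $|A_1|\ge p/32$.
For the upper bound suppose that $|A_3|>\exp(4\log p/\log\log p)$, and put $n=|A_3\setminus\{0\}|$.
For large $p$ we have $\log n\ge3\log p/\log\log p$, so in Theorem \ref{t:small}
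$$
    \delta\log n\ge\frac{3\,(\log p)^{1-(4/3)\log2}}{16\log\log p}\to\infty\,.
$$
Hence $n^{-\delta}<\beta^2$ for large $p$, and the triple is not free. The corollary is proved.
\medskip

We end with two questions which we could not answer. Can the exponent $5/2$ in Theorem \ref{t:old} be lowered with no
restriction on $|A_3|$? Only the range $|A_3|\ge p^{3/4-o(1)}$ is left, and Note \ref{n:limit} explains why our argument stops there.
Secondly, which of the two bounds in Corollary \ref{c:lower} (ii) is closer to the truth?

\end{document}
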